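\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title{Which Zero Restrictions Identify Non-Independent Components?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model $AY=\varepsilon$ with $d$ uncorrelated standardized errors, certain patterns of zeros in a higher order moment or cumulant tensor of $\varepsilon$ are known to determine $A$ up to the signs and the order of its rows. We classify the patterns that do so. For every $d\ge2$ and every order $r\ge3$, a pattern that does not annihilate the whole tensor generically leaves exactly the signed permutations if and only if it is invariant under relabeling the components and has more than $d(d-1)/2$ restrictions. For reflectionally invariant tensors we also replace the genericity condition of Mesters and Zwiernik by one that is necessary and sufficient.
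\end{abstract}

\noindent\emph{MSC:} 15A69, 62H99. \quad \emph{Keywords:} independent component analysis, identifiability, cumulants, tensors.

\section{Introduction}

Let $Y\in\R^d$ be an observed random vector that satisfies
\begin{equation}\label{eq:model}
AY=\varepsilon,\qquad \E\varepsilon=0,\qquad \mathrm{var}(\varepsilon)=I_d,
\end{equation}
for an unknown invertible matrix $A$. Second moments determine $A$ up to left multiplication by an element of the orthogonal group $\rO(d)$. When the errors are independent and at most one is Gaussian, the ambiguity reduces to the group $\SP(d)$ of signed permutation matrices \citep{C94}.

\citet{MZ} proposed to replace independence by zero restrictions on a single moment or cumulant tensor $T$ of $\varepsilon$, and asked which restrictions suffice. They proved that the ambiguity is exactly $\SP(d)$ for generic diagonal tensors and for generic reflectionally invariant tensors, and they conjectured the same for the pattern $T_{ij\cdots j}=0$, $i\ne j$. This conjecture was proved by \citet{RSZa}. \citet{RSZb} showed that the conjectured pattern corresponds to pairwise mean independence, and extended the result to all linear spaces between it and the diagonal tensors.

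In this paper we treat all zero patterns at once. Two requirements are evident. If every signed permutation is to preserve the restrictions, the pattern must be unchanged when the components are relabeled. Also, since $\rO(d)$ has dimension $\binom d2$, there must be at least that many restrictions. Our main result, Theorem~\ref{thm:main}, shows that exactly $\binom d2$ restrictions never suffice and that one more always does. There are no exceptional dimensions or orders. Thus global identification can be decided by counting, although the restrictions are nonlinear in $A$. The theorem covers patterns with fewer than the $d(d-1)$ restrictions of pairwise mean independence, and patterns that contain none of them. For instance, the restrictions $\E\varepsilon_i\varepsilon_j\varepsilon_k=0$ for distinct $i,j,k$ generically identify $A$ precisely when $d\ge6$.

Our second result concerns the meaning of ``generic'' in the main theorem of \citet{MZ}, on reflectionally invariant tensors. Their sufficient condition removes $\binom d2$ hyperplanes. Theorem~\ref{thm:refl} gives the exact exceptional set for every even order. For fourth order tensors it has codimension $d-1$.

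Several recent papers address neighboring questions. \citet{Zhao} gives an exact uniqueness test within the pairwise mean independence pattern and computes the codimension of its exceptional set. \citet{GS} study partitioned independence, and \citet{MRSZ} combine order-dependent mean independence with an acyclic structure on $A$. Our methods also have precedents. The tangent space argument of Section~\ref{sec:criteria} is of the kind used for secant varieties \citep{CC} and, with equilibrium stresses, for generic global rigidity \citep{Connelly,GHT}. The last of these papers also uses degree modulo two to prove non-uniqueness. The triangular degeneration in Section~\ref{sec:plain} resembles the acyclic matchings that \citet{FL} used for canonical forms under the general linear group.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:zero} states the classification. Section~\ref{sec:criteria} gives two criteria for identification that apply to any pattern. The classification is proved in Section~\ref{sec:proof}, and Section~\ref{sec:refl} treats reflectionally invariant tensors.

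\section{Tensor notation}\label{sec:notation}

Throughout, $d\ge2$, $r\ge3$ and $m=\binom d2$. We write $S^r(\R^d)$ for the real symmetric tensors of order $r$, with the Frobenius inner product, and $h_r(\varepsilon)$ for the $r$th moment or cumulant tensor of $\varepsilon$. A matrix $Q$ acts on all $r$ indices of a tensor, and we denote this action by $Q\bullet T$. Then $h_r(Q\varepsilon)=Q\bullet h_r(\varepsilon)$, and the polynomial $f_T(x)=\langle T,x^{\otimes r}\rangle$ satisfies $f_{Q\bullet T}(x)=f_T(Q'x)$.

We label the distinct entries of $T$ by multi-indices $\alpha\in\mathbb Z_{\ge0}^d$ with sum $r$. Here $T_\alpha$ is the entry in which the index $i$ occurs $\alpha_i$ times. The derivative of $t\mapsto (I_d+tB)\bullet T$ at zero is the tensor $B\cdot T$ with entries
\begin{equation}\label{eq:der}
(B\cdot T)_\alpha=\sum_{i,j}\alpha_iB_{ij}T_{\alpha-e_i+e_j}.
\end{equation}
Let $\so(d)$ denote the skew-symmetric matrices. For $Q\in\rO(d)$ and $X\in\so(d)$,
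\[
Q\bullet(B\cdot T)=(QBQ')\cdot(Q\bullet T),\qquad \langle S,X\cdot T\rangle=-\langle X\cdot S,T\rangle .
\]

A \emph{type} is an orbit of multi-indices under permutation of the coordinates. We name a type by its decreasing representative, use exponents for repeated entries, and often omit trailing zeros. For example, $(r-1,1)$ is the set of labels of the entries $T_{ij\cdots j}$, $i\ne j$. A type is \emph{rich} if its elements have at least three distinct entries, zeros included, and \emph{plain} otherwise. A rich type has at least $d(d-1)$ elements. The plain type $(a^k,b^{d-k})$, $a>b$, has $\binom dk$ elements.

If $\beta=\alpha-e_i+e_j$ with $i\ne j$, we say that $\beta$ is a \emph{neighbor} of $\alpha$, obtained by moving a unit from $i$ to $j$. In this case
\begin{equation}\label{eq:move}
\sum_kz^{\beta_k}-\sum_kz^{\alpha_k}=(z-1)(z^{\alpha_j}-z^{\alpha_i-1}).
\end{equation}
So if $\alpha$ and $\beta$ have different types, these two types determine the values $\alpha_i$ and $\alpha_j$.

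\section{Identification with zero constraints}\label{sec:zero}

A \emph{pattern} is a set $\cI$ of multi-indices. It defines the linear space
\[
\cV=\cV(\cI)=\{T\in S^r(\R^d):T_\alpha=0\text{ for all }\alpha\in\cI\}.
\]
Its orthogonal complement is $\cV^\perp=\cV(\cI^c)$. We always assume that $\cV\ne\{0\}$. If $T=h_r(\varepsilon)\in\cV$, the matrices compatible with \eqref{eq:model} and with the restrictions are the matrices $QA$ with $Q$ in
\[
\cG_T=\cG_T(\cV)=\{Q\in\rO(d):Q\bullet T\in\cV\};
\]
see \citet[Proposition~4.1]{MZ}. A property holds for \emph{generic} $T\in\cV$ if it holds outside the zero set of a nonzero polynomial on $\cV$. All properties considered below are semialgebraic, so this is the same as holding almost everywhere.

\begin{defn}
A pattern is \emph{identifying} if $\cG_T\subseteq\SP(d)$ for generic $T\in\cV$. It is \emph{exchangeable} if it is a union of types.
\end{defn}

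\begin{thm}\label{thm:main}
Let $d\ge2$, $r\ge3$, and let $\cI$ be any pattern with $\cV(\cI)\ne\{0\}$. Then $\cG_T=\SP(d)$ for generic $T\in\cV(\cI)$ if and only if
\[
\cI\text{ is exchangeable}\qquad\text{and}\qquad|\cI|>\binom d2 .
\]
If $\cI$ is exchangeable and $|\cI|\le\binom d2$, then $\cG_T\supsetneq\SP(d)$ on a nonempty open subset of $\cV(\cI)$.
\end{thm}

The proof is given in Section~\ref{sec:proof}. For the statistical model, the theorem has the following consequence.

\begin{thm}
In model \eqref{eq:model}, let $h_r(\varepsilon)$ be a generic element of $\cV(\cI)\neq\{0\}$, where $\cI$ is exchangeable and $|\cI|>\binom d2$. Then $A$ is identified up to the signs and the order of its rows.
\end{thm}

\begin{ex}
For $r=3$ and $d\ge3$ there are three types, corresponding to $T_{iii}$, $T_{iij}$ and $T_{ijk}$. Restricting any two of them identifies $A$, and so does restricting $T_{iij}$ alone. Restricting $T_{ijk}$ alone does so if and only if $d\ge6$, and restricting $T_{iii}$ alone never does.

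For $r=4$, the restrictions $T_{iijj}=0$ alone never suffice. They do together with any one further type, provided that $\cV\ne\{0\}$. The restrictions $T_{ijkl}=0$ for distinct indices suffice if and only if $d\ge7$.
\end{ex}

\begin{rem}
For cumulants, the negative part of Theorem~\ref{thm:main} is realized by distributions. Add to the standard Gaussian density a small, bounded, compactly supported function whose moments vanish below order $r$ and equal $T$ at order $r$. This shows that every sufficiently small $T$ is the $r$th cumulant tensor of a standardized vector, and $\cG_T$ does not depend on the scale of $T$. For even order moments, positivity can exclude part or all of $\cV$.
\end{rem}

\begin{rem}
The overidentification test for the estimators of \citet{MZ} has $|\cI|-\binom d2$ degrees of freedom. So an exchangeable pattern is identifying exactly when this number is positive.
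\end{rem}

\section{Two criteria for identification}\label{sec:criteria}

In this section $\cI$ is arbitrary. For $T\in\cV$, let $J_T$ be the Jacobian of the restrictions at $Q=I_d$,
\[
J_T:\so(d)\to\R^{\cI},\qquad J_TX=\big((X\cdot T)_\alpha\big)_{\alpha\in\cI}.
\]
This is an $|\cI|\times m$ matrix that depends linearly on $T$. Its entry in row $\alpha$ and column $\{i,j\}$, $i<j$, is $\alpha_iT_{\alpha-e_i+e_j}-\alpha_jT_{\alpha+e_i-e_j}$.

\begin{lem}\label{lem:tangent}
For generic $T\in\cV$ and every $Q\in\cG_T$ we have $Q'\bullet\cV\subseteq\cV+\so(d)\cdot T$.
\end{lem}

\begin{proof}
The real algebraic set $\{(Q,T)\in\rO(d)\times\cV:Q\bullet T\in\cV\}$ is a finite union of smooth manifolds \citep[Proposition~2.9.10]{BCR}. By Sard's theorem, almost every $T$ is a regular value of the projection of each of them to $\cV$. Take such a $T$ at which, in addition, $\rank J_T$ is maximal.

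Let $Q\in\cG_T$ and $S\in\cV$. There is a curve $(Q_t,T_t)$ in the algebraic set that passes through $(Q,T)$ with velocity $(QX,S)$, for some $X\in\so(d)$. Differentiating $Q_t\bullet T_t\in\cV$ gives $Q\bullet(S+X\cdot T)\in\cV$. Hence
\[
\cV+\so(d)\cdot T\;\subseteq\;Q'\bullet\cV+\so(d)\cdot T\;=\;Q'\bullet\big(\cV+\so(d)\cdot(Q\bullet T)\big).
\]
The left side has dimension $\dim\cV+\rank J_T$, and the right side has dimension $\dim\cV+\rank J_{Q\bullet T}$. By maximality of the rank, the inclusion is an equality.
\end{proof}

The first criterion uses the fact that zero restrictions are preserved when the coordinates are rescaled.

\begin{prop}\label{prop:rank}
Suppose that some $T\in\cV$ has the property that $B\cdot T\in\cV$ holds only for diagonal $B\in\R^{d\times d}$. Then $\cI$ is identifying.
\end{prop}

\begin{proof}
The hypothesis is a full rank condition, so it holds for generic $T$. Take $T$ that also satisfies Lemma~\ref{lem:tangent}. Let $Q\in\cG_T$, let $D$ be diagonal, and put $B=Q'DQ$. Since $D\cdot\cV\subseteq\cV$,
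\[
B\cdot T=Q'\bullet\big(D\cdot(Q\bullet T)\big)\in Q'\bullet\cV .
\]
By the lemma, $(B-X)\cdot T\in\cV$ for some $X\in\so(d)$. Therefore $B-X$ is diagonal, and so is its symmetric part $B$. Taking $D=e_ie_i'$ shows that the $i$th row of $Q$ has a single nonzero entry.
\end{proof}

\begin{rem}
For $T=\sum_ie_i^{\otimes r}$ and $i\neq j$ we have $(B\cdot T)_{ij\cdots j}=B_{ij}$. So Proposition~\ref{prop:rank} already gives a short proof of Conjecture~5.17 of \citet{MZ}, first proved by \citet{RSZa}.
\end{rem}

Proposition~\ref{prop:rank} requires $|\cI|\ge2m$. To handle smaller patterns we pass to the complement.

\begin{defn}
A \emph{certificate} for $\cI$ is a pair $(T,\psi)\in\cV\times\R^\cI$ such that
\begin{itemize}
\item[(C1)] $\rank J_T=m$;
\item[(C2)] $\psi'J_T=0$;
\item[(C3)] the linear map $S\mapsto\psi'J_S$ from $\cV$ to $\R^m$ is onto.
\end{itemize}
\end{defn}

Certificates are stable. If $\psi$, or the linear map $S\mapsto J_S$, is perturbed slightly, then (C3) persists and allows a small correction of $T$ that restores (C2). This correction preserves (C1).

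\begin{prop}\label{prop:dual}
If $\cI$ has a certificate and $\cI^c$ is identifying, then $\cI$ is identifying.
\end{prop}

\begin{proof}
To $\psi\in\R^\cI$ associate the tensor $\Psi\in\cV^\perp$ with $\langle\Psi,S\rangle=\sum_{\alpha\in\cI}\psi_\alpha S_\alpha$ for all $S$. By assumption, there is a nonzero polynomial $p$ such that $p(\psi)\ne0$ implies $\cG_\Psi(\cV^\perp)\subseteq\SP(d)$. By stability, there is a certificate $(T_0,\psi_0)$ with $p(\psi_0)\ne0$.

For $T\in\cV$ with $\rank J_T=m$, let $\psi(T)$ be the orthogonal projection of $\psi_0$ onto $\ker J_T'$. This is a rational function of $T$, and $\psi(T_0)=\psi_0$. Hence $p(\psi(T))\ne0$ for generic $T$. The associated tensor $\Psi$ is orthogonal to $\cV$ and to $\so(d)\cdot T$. If $Q\in\cG_T$, Lemma~\ref{lem:tangent} gives $\Psi\perp Q'\bullet\cV$. This says that $Q\bullet\Psi\in\cV^\perp$, so $Q\in\SP(d)$.
\end{proof}

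\section{Identification up to sign and permutation}\label{sec:proof}

In Sections~\ref{sec:rich}--\ref{sec:few} the pattern $\cI$ is exchangeable. We write $E^\mu$ for the tensor with entries one on the type $\mu$ and zero elsewhere.

\subsection{Patterns that contain a rich type}\label{sec:rich}

\begin{lem}\label{lem:test}
Let $\lambda\ne\mu$ be types such that an element of $\mu$ is obtained from an element of $\lambda$ by moving a unit between two unequal entries. Suppose that $\lambda$ is rich or that $d=2$. If $(B\cdot E^\mu)_\alpha=0$ for all $\alpha\in\lambda$, then $B$ is diagonal.
\end{lem}

\begin{proof}
Suppose that the unit moves from an entry $p\geq1$ to an entry $q\ne p$. By \eqref{eq:der} and \eqref{eq:move},
\[
(B\cdot E^\mu)_\alpha=p\sum_{k\in K}\sum_{l\in L}B_{kl},\qquad K=\{k:\alpha_k=p\},\quad L=\{l:\alpha_l=q\}.
\]
For $d=2$ this gives $B_{12}=B_{21}=0$. Otherwise $(K,L)$ runs over all pairs of disjoint sets of fixed sizes $a,b\ge1$, where $a+b<d$. If $1\le b<n$, a vector in $\R^n$ is zero when all its sums over $b$ coordinates vanish. Applying this with $K$ fixed gives $\sum_{k\in K}B_{kl}=0$ for all $l\notin K$. Applying it again with $l$ fixed gives $B_{kl}=0$ for all $k\ne l$.
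\end{proof}

Let $d\ge3$ and put $\theta=(r-1,1)$, which is a rich type. For a type $\lambda\ne(r)$, let $\lambda^+$ be obtained by moving a unit from a smallest positive entry to a largest entry in another position. Put $(r)^+=\theta$. The move from $\lambda^+$ back to $\lambda$ is always between unequal entries. If $\lambda$ is rich, so is the move from $\lambda$ to $\lambda^+$.

\begin{lem}\label{lem:plus}
Let $d\ge3$. If $\lambda\ne\theta$, then $\lambda^+$ is rich. From any type, repeated application of $\lambda\mapsto\lambda^+$ leads to $\theta$.
\end{lem}

\begin{proof}
Let $\lambda\ne(r)$. Then $\lambda^+$ has a unique largest entry. If $\lambda^+$ is plain, its other entries share a value $c$. Then $\lambda$ has an entry $c$, and its smallest positive entry is $c+1$. This forces $c=0$ and $\lambda=\theta$. For the second claim, the largest entry increases at each step until $(r)$ is reached, and $(r)^+=\theta$.
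\end{proof}

\begin{prop}\label{prop:rich}
If $\cI$ contains a rich type, or if $d=2$ and $|\cI|\ge2$, then $\cI$ is identifying.
\end{prop}

\begin{proof}
It suffices to find types $\lambda\subseteq\cI$ and $\mu\subseteq\cI^c$ as in Lemma~\ref{lem:test}, because Proposition~\ref{prop:rank} then applies to $T=E^\mu$.

Let $d\ge3$. If $\theta\subseteq\cI^c$, start from a rich type in $\cI$ and apply $+$ until the first exit from $\cI$. This gives a rich $\lambda\subseteq\cI$ with $\mu=\lambda^+\subseteq\cI^c$. If $\theta\subseteq\cI$, start from a type in $\cI^c$ and apply $+$ until the first entry into $\cI$. This gives $\mu\subseteq\cI^c$ with $\lambda=\mu^+\subseteq\cI$. Here $\lambda$ is rich because $\mu\ne\theta$.

For $d=2$, the types $(r,0),(r-1,1),\dots$ form a path. The only type with equal entries is $(r/2,r/2)$, when it exists; it has one element and is an endpoint of the path. So $\cI$ contains a type with unequal entries. Walking from it towards a type in $\cI^c$ produces $\lambda$ and $\mu$.
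\end{proof}

\subsection{Patterns of plain types}\label{sec:plain}

Now let $d\ge3$ and let $\cI$ consist of plain types. Entries of rich type are then unrestricted. In particular $\theta\subseteq\cI^c$, so $\cI^c$ is identifying by Proposition~\ref{prop:rich} when $\cI\neq\emptyset$. By Proposition~\ref{prop:dual}, it remains to find a certificate when $|\cI|>m$.

When $r<d$, the \emph{squarefree} type $\sigma=(1^r,0^{d-r})$ needs separate treatment.

\begin{lem}\label{lem:plain}
Let $\lambda$ be a plain type.
\begin{itemize}
\item[(a)] Among the types of the neighbors of $\lambda$, the Euclidean norm is maximized only by $\lambda^+$.
\item[(b)] If $\lambda\ne\sigma$, each element of $\lambda^+$ has exactly one neighbor in $\lambda$.
\item[(c)] If two distinct plain types have the same image under $+$, they form one of these pairs:
\begin{itemize}
\item[(P1)] $(r)$ and $(r-2,1,1)$, where $r=3$ or $d=3$;
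\item[(P2)] $(2,2)$ and $(4)$, or $(2,2,0)$ and $(2,1,1)$ with $d=3$;
\item[(P3)] $(2^{d-2},1,1)$ and $(2^{d-1},0)$, where $d\ge4$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
(a) Moving a unit from $i$ to $j$ raises $\|\alpha\|^2$ by $2(\alpha_j-\alpha_i)+2$. For $\lambda\neq(r)$, the moves that maximize this are those that define $\lambda^+$. The type $(r)$ has only one neighboring type.

(b) An element of $\lambda^+$ has two entries that do not occur in $\lambda$. They are $a+1$ and $b-1$ if $\lambda$ has largest entry $a$ and smallest entry $b\ge1$. They are $a+1$ and $a-1$ if $\lambda=(a^k,0^{d-k})$ with $a,k\ge2$, and they are $r-1$ and $1$ if $\lambda=(r)$. A neighbor in $\lambda$ must change both, and only one direction of the move leads to $\lambda$.

(c) The preimages of $\theta$ are $(r)$, $(r-2,1,1)$ and, for $r\ge4$, $(r-2,2)$. The plain ones give (P1) and (P2). Any other rich type $\nu$, with positive entries $\nu_1\ge\dots\ge\nu_l$, has at most the two preimages $(\nu_1-1,\nu_2,\dots,\nu_{l-1},\nu_l+1)$ and $(\nu_1-1,\nu_2,\dots,\nu_l,1)$. If both exist, then $l<d$. If the first is plain, it equals $(a^l,0^{d-l})$ with $a\ge2$. The second is then $(a^{l-1},a-1,1)$, which is plain only if $a=2$ and $l=d-1$. This is (P3) when $d\geq4$, and is part of (P2) when $d=3$.
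\end{proof}

For a plain type $\lambda\subseteq\cI$, the \emph{block} $J_T^\lambda$ consists of the rows of $J_T$ in $\lambda$, with all entries of $T$ outside $\lambda^+$ set to zero. We regard the entries of $T$ of type $\lambda^+$ as the variables of this block. We record three facts.

\medskip
\noindent\textbf{Fact 1.} \emph{The map $S\mapsto\one'J_S^\lambda$ is onto $\R^m$, where $\one$ is the all-ones vector.}

Otherwise some nonzero $X\in\so(d)$ has $\langle E^\lambda,X\cdot S\rangle=0$ for all $S$ supported on $\lambda^+$. Then $X\cdot E^\lambda$ vanishes on the rich type $\lambda^+$, which contradicts Lemma~\ref{lem:test}.

\medskip
\noindent\textbf{Fact 2.} \emph{If $\lambda\ne\sigma$, the block $J^\lambda_T$ ranges over all matrices supported on a certain bipartite graph between rows and columns. The set $N_\lambda(C)$ of rows adjacent to a set $C$ of columns satisfies}
\begin{equation}\label{eq:hall}
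|N_\lambda(C)|\ge|C|\,|\lambda|/m .
\end{equation}
Indeed, by Lemma~\ref{lem:plain}(b) each variable occurs in exactly one entry of the block. The graph of the entries that contain a variable is nonempty and invariant under permutations of the coordinates. So it is regular on each side, and \eqref{eq:hall} follows by counting edges.

\medskip
\noindent\textbf{Fact 3.} \emph{Let the largest entry $a$ of $\lambda$ occur $k$ times, where $2\le k\le d-2$. Let $\nu$ be obtained from $\lambda$ by moving a unit between two entries equal to $a$. Fix distinct numbers $s_1,\dots,s_d$, and suppose that $T_\beta=s_i$ whenever $\beta\in\nu$ and $\beta_i=a+1$, and that $T$ vanishes on the other neighbors of $\lambda$. Then $X\mapsto((X\cdot T)_\alpha)_{\alpha\in\lambda}$ is injective on $\so(d)$.}

To see this, put $K=\{i:\alpha_i=a\}$. By \eqref{eq:der} and \eqref{eq:move},
\begin{equation}\label{eq:incl}
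(X\cdot T)_\alpha=a\sum_{\{i,j\}\subseteq K}(s_j-s_i)X_{ij}.
\end{equation}
The inclusion matrix between the $2$-subsets and the $k$-subsets of a $d$-set has rank $\binom d2$ for $2\le k\le d-2$ \citep{Gottlieb}, which proves the claim.

\begin{lem}\label{lem:squarefree}
If $3\le r\le d-3$, the block $J^\sigma$ has a certificate.
\end{lem}

\begin{proof}
Take $T$ as in Fact~3, where now $\nu=\sigma^+$. Then (C1) holds. Identify $\psi\in\R^\sigma$ with the polynomial $\sum_{|K|=r}\psi_Kx_K$, where $x_K=\prod_{i\in K}x_i$. By \eqref{eq:incl}, (C2) holds for every $\psi$ in
\[
W=\Big\{\psi:\ \sum_{K\supseteq\{i,j\}}\psi_K=0\text{ for all }i\ne j\Big\}.
\]
We show that a generic $\psi\in W$ satisfies (C3). Let $\partial_u$ denote the derivative in direction $u$, and put
\[
U_i(\psi)=\{u\in\R^d:u_i=0,\ \partial_u\partial_i\psi=0\}.
\]
In $\psi'J^\sigma_SX$, the coefficient of the variable labeled by the monomial $x_i^2x_C$ equals the coefficient of $x_C$ in $\sum_jX_{ji}\partial_j\partial_i\psi$. So if (C3) fails, some nonzero $X\in\so(d)$ has its $i$th column in $U_i(\psi)$ for every $i$. We claim that $U_i(\psi)\subseteq\R(\one-e_i)$ for generic $\psi\in W$. Given the claim, there are numbers $t_i$ with $X_{ji}=t_i$ for all $j\ne i$. Skew-symmetry gives $t_i=-t_j$ for all $i\ne j$, so $X=0$, as required.

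To prove the claim, let $W_i\subseteq W$ be the Zariski open set on which $\dim U_i(\psi)$ is minimal. On $W_i$ the space $U_i(\psi)$ varies smoothly. Let $\psi\in W_i$, $u\in U_i(\psi)$ and $\chi\in W$. Differentiating along $\psi+t\chi$ gives $\partial_u\partial_i\chi+\partial_v\partial_i\psi=0$ for some $v$. Applying $\partial_u$ yields $\partial_u^2\partial_i\chi=0$.

Let $a,b,c,e$ be distinct and different from $i$. Since $r+3\le d$, we can take
\[
\chi=(x_i-x_h)(x_a-x_b)(x_c-x_e)x_R,\qquad|R|=r-3,
\]
with all indices distinct. This lies in $W$, because any pair of indices misses one of the three binomials. The coefficient of $x_R$ in $\partial_u^2\partial_i\chi$ is $2(u_a-u_b)(u_c-u_e)$, so all such products vanish. Hence the numbers $u_j$, $j\ne i$, are equal with at most one exception.

The linear space $U_i(\psi)$ therefore lies in one of the planes $L_j=\mathrm{span}(\one-e_i,e_j)$, $j\ne i$. Each condition $U_i(\psi)\subseteq L_j$ is Zariski closed on the irreducible set $W_i$, so one of them holds on all of $W_i$. By symmetry they all do. The intersection of the planes $L_j$ is $\R(\one-e_i)$.
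\end{proof}

\begin{prop}\label{prop:plain}
If $d\ge3$, $\cI$ consists of plain types and $|\cI|>m$, then $\cI$ has a certificate. Hence $\cI$ is identifying.
\end{prop}

\begin{proof}
It is enough to verify (C1)--(C3) on a subset of the rows, because $\psi$ can be extended by zero.

\emph{Step 1. Suppose that $\cI$ contains types $\lambda_1,\dots,\lambda_t$ with distinct images under $+$, whose union $\cJ$ has more than $m$ elements.} Order them so that $\|\lambda_s^+\|$ is nondecreasing, and let $T$ be supported on the types $\lambda_s^+$. By Lemma~\ref{lem:plain}(a), the rows in $\lambda_s$ involve the variables of type $\lambda_u^+$ only for $u\le s$. Multiply the variables of type $\lambda_u^+$ by $\delta^{-u}$ and the rows in $\lambda_s$ by $\delta^s$. As $\delta\to0$, the rows $\cJ$ of $J_T$ converge to the matrix $M_T$ that stacks the blocks $J_T^{\lambda_s}$. These blocks have disjoint sets of variables. Rescaling preserves the existence of a certificate, so by stability it suffices to find one for $M$.

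Suppose first that $\sigma\not\subseteq\cJ$. By Fact~2, $M_T$ ranges over all matrices supported on a bipartite graph in which each nonempty set $C$ of columns has at least $|C||\cJ|/m>|C|$ adjacent rows. So Hall's marriage condition holds even after any one column is duplicated. Consequently a generic $M_T$ has rank $m$, and for each column $c$ its range does not contain all vectors supported on the rows adjacent to $c$. A generic $\psi\in\ker M_T'$ is then nonzero on some row adjacent to $c$, for every $c$. The columns of $M_S$ vary independently, so (C3) holds.

Now let $\sigma\subseteq\cJ$. If $r\le d-3$, apply Lemma~\ref{lem:squarefree}. Otherwise $|\sigma|\le m$, so there are at least two blocks. It suffices that one block can have rank $m$: we then support $T$ on the variables of that block, take $\psi=\one$ on another block, and use Fact~1. If $r=d-2$, the block of $\sigma$ can have rank $m$ by Fact~3. If $r=d-1$, every other plain type has the form $(a^k,0^{d-k})$ with $a\ge2$. If one in $\cJ$ has $k\ge2$, it has at least $m$ elements, and its block can have rank $m$ by \eqref{eq:hall} and Hall's theorem. The only remaining possibility is $\cJ=\sigma\cup(r)$. Then $2d>m$ forces $d=4$ and $r=3$, which is excluded because $\sigma^+=(3)^+$.

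If Step~1 does not apply, then $\cI$ contains one of the pairs in Lemma~\ref{lem:plain}(c). In the remaining steps, entries of $T$ and $\psi$ that are not specified are zero.

\emph{Step 2. The pair \textup{(P1)}.} Put $T_{(r-1)e_i+e_j}=c_{ij}$ for $i\neq j$, with $c_{ij}=c_{ji}$ generic, and let $\psi=\one$ on $(r)$. Row $re_i$ of $J_TX$ is $r\sum_jc_{ij}X_{ij}$. These rows sum to zero, which is (C2), and Fact~1 gives (C3).

For (C1), first let $d=3$. The rows $re_i$ vanish only on multiples of the matrix $X$ with $(X_{12},X_{23},X_{31})=(1/c_{12},1/c_{23},1/c_{31})$. At this $X$, row $(r-2,1,1)$ equals $c_{12}/c_{13}-c_{13}/c_{12}$ if $r\ge4$, and it equals the sum of the three cyclic shifts of this expression if $r=3$. Both are generically nonzero.

For $r=3$ we proceed by induction on $d$. Keep $c_{ij}$ generic for $i,j\le d$ and put $c_{i,d+1}=0$. If $J_TX=0$, the old rows force $X_{ij}=0$ for $i,j\le d$. Row $e_i+e_j+e_{d+1}$ equals $c_{ij}(X_{d+1,i}+X_{d+1,j})$. Since $d\ge3$, these rows force $X_{d+1,i}=0$ for all $i$. Full rank then also holds for generic $c$ in dimension $d+1$.

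\emph{Step 3. The pairs \textup{(P2)}.} Put $T_{3e_i+e_j}=s_j$ for $i\ne j$, with the $s_j$ distinct and nonzero. Row $2e_i+2e_j$ of $J_TX$ is $2(s_i-s_j)X_{ij}$, which gives (C1). If $(4)\subseteq\cI$, put $\psi_{4e_i}=s_i$. Then $\psi'J_SX=4\sum_{i\ne j}s_iX_{ij}S_{3e_i+e_j}$, from which (C2) and (C3) follow. If $d=3$ and $(2,1,1)\subseteq\cI$, let $\psi=\one$ on that type. Row $2e_i+e_j+e_k$ is $X_{ji}s_k+X_{ki}s_j$. These three rows sum to zero, and Fact~1 gives (C3).

\emph{Step 4. The pair \textup{(P3)}.} Let $\lambda=(2^{d-2},1,1)$, $\mu=(2^{d-1},0)$ and $\nu=(3,2^{d-4},1,1,1)$. If $\nu\subseteq\cI$, then $\nu$ is plain, so $d=4$. In that case $\mu\cup\nu$ has eight elements and $\mu^+\ne\nu^+$, so Step~1 applies. Otherwise, take $T$ supported on $\nu$ as in Fact~3, so that the rows in $\lambda$ have rank $m$. No element of $\mu$ has a neighbor in $\nu$, so the rows in $\mu$ vanish. Take $\psi=\one$ on $\mu$ and use Fact~1.
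\end{proof}

\subsection{Patterns with too few restrictions}\label{sec:few}

\begin{prop}\label{prop:few}
If $\cI$ is exchangeable and $|\cI|\le m$, then $\cG_T\ne\SP(d)$ on a nonempty open subset of $\cV$.
\end{prop}

\begin{proof}
The map $(Q,S)\mapsto Q'\bullet S$ on $\rO(d)\times\cV$ has rank $\dim\cV+\rank J_S$ at $(Q,S)$. For generic $T$ this rank is constant near $(I_d,T)$. By the constant rank theorem, $\cG_T$ is infinite if $\rank J_T<m$. This settles the case $|\cI|<m$.

Let $|\cI|=m$. It suffices to find $T\in\cV$ with $J_T$ invertible and some $Q\in\cG_T\setminus\SP(d)$. Indeed, the implicit function theorem then shows that for every $S\in\cV$ near $Q\bullet T$, the set $\cG_S$ contains a matrix near $Q'$.

If $d=2$, then $\cI=\{(a,a)\}$ and $r=2a\ge4$. Take $f_T=\mathrm{Re}[\mathrm i^{1-a}(x_1+\mathrm ix_2)^r]$. After rotation by the angle $t$, the restricted entry is $\pm\sin rt$. It has a simple zero at $t=0$ and another zero at $t=\pi/r$.

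Let $d\ge3$. A type with at most $m$ elements is plain and has $1$, $d$ or $m$ elements. At most one type has a single element, and $m-1$ is not divisible by $d$. So either $\cI$ is a single type of size $m$, or $d\ge5$ is odd and $\cI$ is a union of $(d-1)/2$ types of size $d$.

\emph{The case $\cI=\sigma$, where $r=d-2$.} Here $T\in\cV$ means that every monomial of $f_T$ is divisible by a square. Take
\[
f_T=q(x)(x_1+\dots+x_d)^{r-2},\qquad q(x)=\sum_is_ix_i^2,
\]
with distinct $s_i$. Then $T\in\cV$, and $J_T$ is invertible by Fact~3. Choose an orthonormal basis that consists of $\one/\sqrt d$ and of eigenvectors of the restriction of $q$ to $\one^\perp$. In the corresponding coordinates $y$, the polynomial has the form $y_1^{r-2}\big(y_1\ell(y)+\sum_{j\ge2}s_j'y_j^2\big)$ with $\ell$ linear. Again every monomial is divisible by a square, so this basis gives the required $Q$.

\emph{All other cases.} Let $n$ be the odd number in $\{d-1,d\}$, and let $\Gamma\subset\rO(d)$ be generated by the cyclic shift of the first $n$ coordinates. The group $\Gamma$ acts freely on the pairs $\{i,j\}$. It also acts freely on $\cI$, since the elements of each type in $\cI$ are indexed by pairs, or by single coordinates with $d=n$.

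We first find a $\Gamma$-invariant $T\in\cV$ with $J_T$ invertible. Elements of two distinct types of size $d\ge5$ differ in the same direction in at least $d-2\ge3$ coordinates, so they have no common neighbor. Hence, for $T$ supported on the types $\lambda^+$ with $\lambda\subseteq\cI$, the matrix $J_T$ is exactly the stack of its blocks.

Suppose that $\sigma\not\subseteq\cI$. By \eqref{eq:hall}, the graph of Fact~2 satisfies Hall's condition. So does its quotient by the free action of $\Gamma$. Take a perfect matching of the quotient. For each of its edges, choose a variable that occurs in a corresponding entry of $J_T$, and set all $\Gamma$-translates of that variable equal to one. Set the other variables to zero. Then $J_T$ has exactly one nonzero entry in each row and each column.

Suppose that $\sigma\subsetneq\cI$. Then $r=d-1$, and the only other type of size $d$ is $(r)$. So $d=5$ and $\cI=\sigma\cup(4)$. Let $T$ equal one at $3e_i+e_{i+1}$ and at $2e_i+e_{i+1}+e_{i+2}$, with indices modulo $5$, and zero elsewhere. The rows of $J_TX$ are $4X_{i,i+1}$ and $X_{i,i+1}+X_{i+3,i}$, so $J_T$ is invertible.

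It remains to find $Q$. Under $\Gamma$, the space $\R^d$ splits into $(n-1)/2$ inequivalent rotation planes and a fixed space of dimension $d-n+1\in\{1,2\}$. So the identity component $Z$ of the centralizer of $\Gamma$ in $\rO(d)$ is a torus of dimension $\lfloor d/2\rfloor=m/n$. For $Q\in Z$ the tensor $Q\bullet T$ is $\Gamma$-invariant. Choosing one restricted entry from each $\Gamma$-orbit defines a smooth map $g:Z\to\R^{m/n}$ with zero set $Z\cap\cG_T$. Its derivative at $I_d$ is injective because $J_T$ is, and hence it is invertible.

A signed permutation that commutes with $\Gamma$ acts on the first $n$ coordinates as an element of $\pm\Gamma$. Elements of $Z$ have determinant one on the fixed space. So the finite group $H=Z\cap\SP(d)$ lies in $\Gamma$ if $d$ is odd, and in $\pm\Gamma$ if $d$ is even. In the latter case $\cI$ consists of the permutations of some $(a,a,b,\dots,b)$, so $r$ is even. In both cases $H$ fixes $T$, and $g$ descends to the closed manifold $Z/H$. A smooth map from a closed manifold to a Euclidean space of the same positive dimension has degree zero modulo two \citep[\S4]{Milnor}. It therefore cannot have a nondegenerate zero as its only zero. A second zero gives $Q\in\cG_T\setminus\SP(d)$.
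\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\SP(d)\subseteq\cG_T$ for generic $T$, then by linearity all permutations preserve $\cV$, so $\cI$ is exchangeable. Conversely, if $\cI$ is exchangeable, then $\SP(d)\subseteq\cG_T$ for all $T\in\cV$. For $|\cI|>m$, generic equality follows from Propositions~\ref{prop:rich} and~\ref{prop:plain}. For $|\cI|\le m$, it fails on an open set by Proposition~\ref{prop:few}.
\end{proof}

\subsection{Patterns that are not exchangeable}\label{sec:nonex}

A pattern that is not exchangeable may still be identifying, in which case $\cG_T$ is generically a proper subgroup of $\SP(d)$. Propositions~\ref{prop:rank} and~\ref{prop:dual} remain available, but counting is no longer enough. For example, restrictions that avoid the indices $1$ and $2$ cannot detect a rotation of the first two coordinates, however many there are. Still, $m+1$ well-chosen restrictions suffice for all $d$ and $r$.

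\begin{ex}
Impose $T_{ijd\cdots d}=0$ for $1\le i<j\le d$, together with $T_{d\cdots d}=0$. Then $e_d$ is a singular point of the projective hypersurface $f_T=0$. The monomials $x_i^r$, $i<d$, are unrestricted, so $e_d$ is the only base point of this linear system. By Bertini's theorem it is the only singular point for generic $T$. Hence every $Q\in\cG_T$ has last row $\pm e_d'$. The remaining block of $Q$ must keep the matrix $(T_{ijd\cdots d})_{i,j<d}$ diagonal. Its diagonal entries are generically distinct, so $Q\in\SP(d)$.
\end{ex}

\section{Reflectionally invariant tensors}\label{sec:refl}

Let $r\ge4$ be even. The space $\cV^{\rm refl}$ of reflectionally invariant tensors is defined by $T_\alpha=0$ whenever some $\alpha_i$ is odd. Equivalently, $T$ is fixed by all sign changes \citep[Lemma~5.9]{MZ}. Theorem~5.10 of that paper proves that $\cG_T=\SP(d)$ when the $d$ numbers $\sum_{i_1,\dots,i_l}T_{i_1i_1\cdots i_li_ljj}$, where $l=(r-2)/2$, are distinct. We now give the exact condition.

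For a unit vector $u$ let $R_u=I_d-2uu'$, and call $u$ a \emph{root} of $T$ if $R_u\bullet T=T$. For fixed $u$ this is a linear condition on $T$. Put $\varphi=(1+\sqrt5)/2$.

\begin{thm}\label{thm:refl}
Let $T\in\cV^{\rm refl}$. Then $\cG_T(\cV^{\rm refl})=\SP(d)$ if and only if none of the following vectors, in any order of the coordinates, is a root of $T$:
\begin{itemize}
\item[(a)] $(\cos\frac{\pi}{2p},\sin\frac{\pi}{2p},0,\dots,0)$, where $p\le r/2$ is prime;
\item[(b)] $\frac12(\varphi,1,\varphi^{-1},0,\dots,0)$, when $d\ge3$;
\item[(c)] $\frac12(1,1,1,1,0,\dots,0)$, when $d\ge4$.
\end{itemize}
\end{thm}

\begin{proof}
An orthogonal matrix lies in $\cG_T$ if and only if its rows are roots. The $e_i$ are roots, and the set of roots is preserved by the reflection in any root. If a listed vector $u$ is a root, then $R_u\in\cG_T$. This matrix is not a signed permutation except in case (a) with $p=2$. In that case $(e_1\pm e_2)/\sqrt2,e_3,\dots,e_d$ are the rows of an element of $\cG_T\setminus\SP(d)$.

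Conversely, suppose that $\cG_T\ne\SP(d)$. Then some root $u$ has a support $K$ with $|K|\ge2$. Let $G$ be generated by $R_u$ and the $R_{e_i}$, $i\in K$. A subspace of $\R^K$ that is invariant under sign changes is a coordinate subspace, and $R_u$ preserves no proper nonzero one. So $G$ acts irreducibly on $\R^K$.

An infinite irreducible group generated by reflections is dense in the orthogonal group \citep{EP}. So if $G$ is infinite, every unit vector in $\R^K$ is a root, and (a) occurs with $p=2$.

If $G$ is finite and $|K|=2$, then $G$ is dihedral of order $4n$ with $n\ge2$. The unit vectors in $\R^K$ at angles that are multiples of $\pi/(2n)$ are roots. So the vector in (a) is a root for any prime $p$ dividing $n$. Suppose that $p>r/2$. As a function of the angle of rotation in $\R^K$, the polynomial $f_T$ is a trigonometric polynomial of degree at most $r$ with period $\pi/p$. It is therefore constant, and (a) occurs with $p=2$.

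Finally, let $G$ be finite and $|K|\ge3$. In a finite irreducible reflection group of rank at least three, the product of two reflections has order at most five. This follows from the classification of such groups \citep[Chapters~1 and~2]{Humphreys}. Applying it to $R_uR_{e_i}$ gives $4u_i^2\in\{1,2,\varphi^2,\varphi^{-2}\}$ for $i\in K$. These numbers sum to $4$. Since $\varphi^2=1+\varphi$ and $\varphi^{-2}=2-\varphi$, the last two values occur equally often. So, up to signs and order, $u$ is the vector in (b), the vector in (c), or $\frac12(\sqrt2,1,1,0,\dots,0)$. In the last case $R_ue_1=-(e_2+e_3)/\sqrt2$ is a root, which gives (a).
\end{proof}

\begin{rem}
For $r=4$ the condition is easy to write out. The vector in (a) is a root if and only if
\[
T_{1111}=T_{2222}\qquad\text{and}\qquad T_{11kk}=T_{22kk}\quad\text{for all }k\ge3 .
\]
Case (b) implies case (a), because the invariants of the icosahedral group of degree at most four are polynomials in $x_1^2+x_2^2+x_3^2$. In case (c) the group $G$ is of type $D_4$. Its quartic invariants are spanned by $(x_1^2+\dots+x_4^2)^2$ and the products $(x_i^2-x_j^2)(x_k^2-x_l^2)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. So the vector in (c) is a root if and only if
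\begin{gather*}
T_{1122}=T_{3344},\qquad T_{1133}=T_{2244},\qquad T_{1144}=T_{2233},\\
T_{iiii}=T_{1122}+T_{1133}+T_{1144}\quad(i\le4),\qquad T_{iikk}=T_{11kk}\quad(i\le4<k).
\end{gather*}
The exceptional set is thus a finite union of linear spaces, and its codimension in $\cV^{\rm refl}$ is $d-1$.
\end{rem}

\section{Conclusion}

Zero restrictions on one tensor of order at least three generically reduce the orthogonal ambiguity in \eqref{eq:model} to exactly the signed permutations if and only if they treat the components alike and outnumber the dimension of the orthogonal group. Within this class, restrictions can therefore be chosen on subject matter grounds and checked by a count.

Two questions are not settled here. First, outside the reflectionally invariant case we do not describe the exceptional set in Theorem~\ref{thm:main}. Second, we do not classify the patterns that are not exchangeable and generically leave a proper subgroup of $\SP(d)$. The dimension count in Section~\ref{sec:few} and the example in Section~\ref{sec:nonex} show that the smallest identifying pattern has $\binom d2$ or $\binom d2+1$ elements. We have ruled out the first value only for exchangeable patterns.

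\end{document}
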